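\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title[A short proof of Merzlyakov's theorem]{A short proof of Merzlyakov's theorem for acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Andr\'e and Fruchter extended Merzlyakov's theorem on formal solutions to acylindrically hyperbolic groups. They deduced that such a group $G$ is $\exists\forall\exists$-elementarily embedded in the HNN extension $G\dot{\ast}_{E(G)}$ over its maximal finite normal subgroup. We give a short proof of both results, with torsion, constants and inequations allowed. The formal solution is obtained from a single solution in $G$ by an explicit substitution along geodesics. No limit groups, real trees or shortening argument are needed.
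\end{abstract}

\maketitle

\section{Introduction}

Which first-order properties of a group $G$ survive the addition of a free generator? For non-abelian free groups all of them do, by the solution of Tarski's problem due to Sela \cite{Sel06} and to Kharlampovich and Myasnikov \cite{KM06}. Sela obtained the same answer for non-elementary torsion-free hyperbolic groups \cite{Sel09} and for non-trivial free products other than the infinite dihedral group \cite{Sel10}. Andr\'e and Fruchter \cite{AF} treated the $\forall\exists$-theory of all acylindrically hyperbolic groups, and the purpose of this paper is to give an elementary proof of their theorem.

\smallskip

Let $G$ be acylindrically hyperbolic. Write $E=E(G)$ for its maximal finite normal subgroup, and put
\[G\dot{\ast}_E=\langle G,t \mid [t,e]=1 \text{ for all } e\in E\rangle.\]
This is $G\ast\Z$ when $E$ is trivial. An inclusion of groups $G\subset G'$ is \emph{$\exists\forall\exists$-elementary} if every $\exists\forall\exists$-sentence with constants from $G$ that holds in $G$ also holds in $G'$.

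\begin{theorem}[{\cite[Theorems 1.1 and 1.3]{AF}}]\label{main}
For every acylindrically hyperbolic group $G$, the inclusion $G\subset G\dot{\ast}_E$ is $\exists\forall\exists$-elementary. In particular, the two groups satisfy the same $\forall\exists$-sentences.
\end{theorem}

Among the consequences drawn in \cite{AF} is the triviality of the positive theory of $G$, which had been conjectured in \cite{CGN}.

\subsection*{Merzlyakov's theorem}
Theorem \ref{main} follows from the existence of formal solutions. Write $\ad(g)$ for the map $f\mapsto gfg^{-1}$, and let $\Aut_G(E)$ be the group of restrictions $\ad(g)_{\vert E}$ with $g\in G$. For $\bm{x}=(x_1,\dots,x_p)$ and $\bm{\sigma}\in\Aut_G(E)^p$, set
\[G_{\bm{\sigma}}=G\ast_E\langle \bm{x},E\mid \ad(x_i)_{\vert E}=\sigma_i,\ 1\leq i\leq p\rangle.\]
If $\bm{a}$ is a tuple in $G$ and $\Sigma(\bm{x},\bm{y},\bm{a})=1$ is a system of equations, let $G_\Sigma$ be the quotient of $\langle\bm{a}\rangle\ast F(\bm{x},\bm{y})$ by these equations.

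\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{AF}}]\label{merz}
Let $G$ be an acylindrically hyperbolic group and let $\bm{a}$ be a tuple in $G$. Assume that the sentence
\[\forall\bm{x}\ \exists\bm{y}\ \bigvee_{k=1}^{\ell}\bigl(\Sigma_k(\bm{x},\bm{y},\bm{a})=1\ \wedge\ \Psi_k(\bm{x},\bm{y},\bm{a})\neq1\bigr)\]
holds in $G$. Then for each $\bm{\sigma}\in\Aut_G(E)^p$ there are an index $k$ and a morphism $\pi\colon G_{\Sigma_k}\to G_{\bm{\sigma}}$ that fixes $\bm{x}$ and $\bm{a}$ and kills no component of $\Psi_k$.

Moreover, $\pi$ can be chosen so that its image is
\[\langle\bm{g},\bm{a}\rangle\ast_F\langle\bm{x},F\mid\ad(x_i)_{\vert F}={\sigma_i}_{\vert F},\ 1\leq i\leq p\rangle,\]
where $\bm{g}$ is a tuple in $G$ and $F=E\cap\operatorname{im}\pi$. In particular $F=E$ if $E\subset\langle\bm{a}\rangle$.
\end{theorem}

\begin{remark}
In \cite[Theorem 5.1]{AF} the last assertion is written with $E$ in place of $F$. It is obtained there after adding the elements of $E$ to the constants \cite[Lemma 5.3]{AF}, and under that convention the two statements agree. Some such convention is necessary: for the sentence $\forall x\,\exists y\ (y=x)$ without constants, the image of $\pi$ is $\langle x\rangle$.
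\end{remark}

The proof in \cite{AF} follows Sela's geometric method \cite{Sel03}. A test sequence converges to an action on a real tree, which is analysed with the Rips machine in the form developed by Groves and Hull \cite{GH19}. As $G$ need not be equationally Noetherian, the shortening argument is run on approximations of limit groups, and it is iterated until an accessibility theorem stops the process. Later work on related statements \cite{CFH,KS} relies on the same circle of techniques, and we know of no other proof of Theorems \ref{main} and \ref{merz}.

The proof below uses one theorem about acylindrically hyperbolic groups, which is also used in \cite{AF}: the existence of a hyperbolically embedded subgroup $F_n\times E$ (Theorem \ref{dgo}). We need it only for $n=1$. The description of the image of $\pi$ also uses basic Bass--Serre theory.

\subsection*{An outline of the proof}
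Suppose first that $G$ is free on $h$ and $c$. For a large integer $n$, define a map $\Phi\colon G\to G\ast\langle t\rangle$ on reduced words by replacing each syllable $h^n$ with $th^n$ and each syllable $h^{-n}$ with $h^{-n}t^{-1}$. Killing $t$ undoes this substitution, so $\Phi$ preserves inequations. It also satisfies $\Phi(fg)=\Phi(f)\Phi(g)$, unless a syllable $h^{\pm n}$ lies at the centre of the tripod spanned by $1$, $f$ and $fg$. A system of equations therefore rules out a number of values of $n$ that is bounded in terms of its length alone. Give the universal variable a value $w$ containing more distinct exponents than this, each exactly once, and solve the system in $G$. Some exponent $n$ of $w$ is not ruled out, and $\Phi$ carries the solution to a solution in $G\ast\langle t\rangle$. Since $t$ occurs once in $\Phi(w)$, we may take $\Phi(w)$ as the new free generator.

This strategy is Merzlyakov's \cite{Mer66}. See \cite{Sac73} for the $\forall\exists$-theory of free groups, and \cite{LS,CGN} for results of the same kind for groups acting on trees.

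In a hyperbolic space the sides of a triangle only fellow travel. An approximate occurrence of $h^n$ could thus be detected on one side and narrowly missed on another, at arbitrarily many places. To avoid this we work in the Cayley graph relative to a hyperbolically embedded subgroup $H=\langle h\rangle\times E$. There, geodesics that share an initial portion can be spliced, and this makes nearest-point projections to cosets of $H$ agree \emph{exactly} away from the centre of a triangle. This fact is due to Hull and Osin \cite[Lemma 3.9]{HO13}, who used it to extend quasi-cocycles from $H$ to $G$ in the manner of Brooks's counting quasimorphisms \cite{Bro81}. We reprove the version we need in Section \ref{sec:proj}. Our contribution is to replace their sum over cosets with an ordered product in $G_{\bm{\sigma}}$, and to observe that the resulting map $\Phi$ is all that Merzlyakov's strategy requires.

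\section{Preliminaries}

\subsection{Conventions}
All tuples and all systems of equations or inequations are finite. The notation $\Psi\neq1$ means that every component of $\Psi$ is non-trivial. Throughout, $G$ is acylindrically hyperbolic, that is, it has a non-elementary acylindrical action on a hyperbolic space. In particular $G$ is not virtually cyclic.

\subsection{Hyperbolically embedded subgroups}
Let $H$ be a subgroup of $G$ and let $S\subset G$ be such that $S\cup H$ generates $G$. Let $X$ be the Cayley graph of $G$ over the alphabet $S\sqcup H$. The subgroup $H$ is \emph{hyperbolically embedded} if $S$ can be chosen so that $X$ is hyperbolic and the following holds: for each $R$, only finitely many elements of $H$ are joined to $1$ by a path of length at most $R$ that uses no edge of the subgraph $\operatorname{Cay}(H,H)$.

\begin{theorem}[{\cite[Theorem 1.2]{Osi16}, \cite[Theorems 2.24 and 6.14]{DGO}}]\label{dgo}
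The group $G$ has a unique maximal finite normal subgroup $E$. For every $n\geq1$, it has a hyperbolically embedded subgroup that contains $E$ and is isomorphic to $F_n\times E$.
\end{theorem}

We take $n=1$ and fix such a subgroup $H=\langle h\rangle\times E$, together with the graph $X$ and its metric $d$. Let $\nu\colon H\to\Z$ be the morphism with kernel $E$ that sends $h$ to $1$. Fix an integer $\delta\geq1$ such that, in every geodesic quadrilateral of $X$, each vertex on one side is within $\delta$ of a vertex on another side.

Unless stated otherwise, a \emph{coset} is a left coset of $H$. Each coset $Y$ has diameter $1$ in $X$. A path \emph{crosses} $Y$ if it contains an edge with both endpoints in $Y$. For $u\in G$, let $P_Y(u)$ be the set of points of $Y$ nearest to $u$. A shortest path from $u$ to $Y$ meets $Y$ only at its end, so it does not cross $Y$.

\begin{remark}\label{splice}
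Suppose that a geodesic from $u$ to $v$ crosses $Y$ along an edge from $\bar u$ to $\bar v$. Every point of $Y$ is at distance at least $d(u,\bar v)-1=d(u,\bar u)$ from $u$. Hence $\bar u\in P_Y(u)$, and symmetrically $\bar v\in P_Y(v)$. This has two consequences.
\begin{enumerate}
\item The crossing takes place at the edge in position $d(u,Y)+1$. Thus a geodesic issuing from $u$ crosses cosets in order of strictly increasing distance from $u$.
\item We have $d(u,v)=d(u,Y)+1+d(Y,v)$. Thus \emph{any} shortest path from $u$ to $Y$ and \emph{any} shortest path from $Y$ to $v$, joined by an edge, form a geodesic from $u$ to $v$ that crosses $Y$.
\end{enumerate}
\end{remark}

The next lemma is standard (compare \cite[Lemma 2.4]{HO13}). It is the only place where we use the hyperbolicity of $X$.

\begin{lemma}\label{bgi}
There is an integer $D\geq1$ with the following property. If some geodesic from $u$ to $v$ does not cross the coset $Y$, then $\abs{\nu(\bar u^{-1}\bar v)}\leq D$ for all $\bar u\in P_Y(u)$ and $\bar v\in P_Y(v)$.
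\end{lemma}

\begin{proof}
Since $H$ is hyperbolically embedded, it suffices to join $\bar u$ to $\bar v$ by a path of length at most $8\delta+5$ that does not cross $Y$. Let $\gamma$ be the given geodesic, and choose geodesics $\alpha=[\bar u,u]$ and $\beta=[\bar v,v]$. None of the three crosses $Y$, and with $[\bar u,\bar v]$ they form a quadrilateral.

We claim that $\bar u$ is joined to a vertex $u'$ of $\beta\cup\gamma$ by a path of length at most $2\delta+1$ that does not cross $Y$. If $\alpha$ has length at most $\delta$, use $\alpha$. Otherwise follow $\alpha$ for $\delta+1$ steps. The vertex reached is at distance $\delta+1$ from $Y$. It is therefore joined to $\beta\cup\gamma$ by a path of length at most $\delta$, and this path misses $Y$. This proves the claim. In the same way, $\bar v$ is joined to a vertex $v'$ of $\alpha\cup\gamma$.

If $u'\in\beta$, continue along $\beta$ to $\bar v$, which takes at most $2\delta+2$ further steps. The case $v'\in\alpha$ is symmetric. In the remaining case $u'$ and $v'$ lie on $\gamma$, at distance at most $4\delta+3$, and we connect them along $\gamma$.
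\end{proof}

\section{Projections and triangles}\label{sec:proj}

\subsection{Projections}
Let $Y=gH$. The function $y\mapsto\nu(g^{-1}y)$ on $Y$ depends on $g$ only through an additive constant, and its fibres are cosets of $E$. By Lemma \ref{bgi} with $u=v$, it is bounded on $P_Y(u)$. Let $\pr_Y(u)$ be the fibre corresponding to its minimum on $P_Y(u)$. Thus $\pr_Y(u)$ is a coset of $E$ determined by the set $P_Y(u)$, and $\pr_{fY}(fu)=f\pr_Y(u)$ for all $f\in G$. Define
\[\Delta_Y(u,v)=\nu(\bar u^{-1}\bar v)\in\Z,\qquad\text{where }\bar u\in\pr_Y(u)\text{ and }\bar v\in\pr_Y(v).\]
The following properties are immediate from this definition and Lemma \ref{bgi}.
\begin{itemize}
\item[(P1)] $\Delta_Y(u,z)=\Delta_Y(u,v)+\Delta_Y(v,z)$, and $\Delta_{fY}(fu,fv)=\Delta_Y(u,v)$.
\item[(P2)] If $\abs{\Delta_Y(u,v)}>D$, then every geodesic from $u$ to $v$ crosses $Y$. For given $u$ and $v$, there are only finitely many such cosets $Y$.
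\item[(P3)] If $u,v\in Y$, then $\Delta_Y(u,v)=\nu(u^{-1}v)$, and $\abs{\Delta_Z(u,v)}\leq D$ for every coset $Z\neq Y$.
\end{itemize}

\begin{lemma}\label{exact}
Suppose that $\abs{\Delta_Z(u,v)}>D$ and $\abs{\Delta_Z(u,z)}>D$. If a geodesic from $u$ to $v$ crosses $Y$ before it crosses $Z$, then $\pr_Y(v)=\pr_Y(z)$.
\end{lemma}

\begin{proof}
Let $\mathcal{S}$ be the set of shortest paths from $u$ to $Z$. By (P2) and Remark \ref{splice}, the initial segments of length $d(u,Z)$ of the geodesics from $u$ to $v$ are exactly the paths in $\mathcal{S}$. The same is true of the geodesics from $u$ to $z$. By hypothesis, some path in $\mathcal{S}$ crosses $Y$, and therefore so does some geodesic from $u$ to $z$.

By Remark \ref{splice} again, $P_Y(v)$ is the set of terminal vertices of the edges along which geodesics from $u$ to $v$ cross $Y$, and likewise for $P_Y(z)$. All these edges are in position $d(u,Y)+1\leq d(u,Z)$. Hence both sets equal the set of terminal vertices of the edges along which paths in $\mathcal{S}$ cross $Y$.
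\end{proof}

\subsection{Triangles}
Call a coset $Y$ \emph{large} for $(u,v)$ if $\abs{\Delta_Y(u,v)}>2D$. We list the large cosets by increasing distance from $u$. This is the order in which every geodesic from $u$ to $v$ crosses them, so exchanging $u$ and $v$ reverses the list.

\begin{lemma}[{cf.\ \cite[Lemma 3.9]{HO13}}]\label{triangle}
Let $u,v,z\in G$. After deleting at most two terms, the list of large cosets for $(u,v)$ consists of cosets $Y$ with $\pr_Y(z)=\pr_Y(v)$, followed by cosets $Y$ with $\pr_Y(z)=\pr_Y(u)$.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_m$ be the list. Let $j$ be the largest index with $\abs{\Delta_{Y_j}(u,z)}>D$, or $j=0$ if there is none. Lemma \ref{exact} gives $\pr_{Y_i}(z)=\pr_{Y_i}(v)$ for $i<j$. If $j<m$, then $\abs{\Delta_{Y_{j+1}}(u,z)}\leq D$, so $\abs{\Delta_{Y_{j+1}}(v,z)}>D$ by (P1). Lemma \ref{exact}, with $u$ and $v$ exchanged, then gives $\pr_{Y_i}(z)=\pr_{Y_i}(u)$ for $i>j+1$. Delete those of $Y_j$ and $Y_{j+1}$ that are defined.
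\end{proof}

\begin{definition}
For each triangle $(u,v,z)$, fix such a deletion on each of the three sides. A coset $Y$ deleted from the side $(u,v)$ determines the integer $\abs{\Delta_Y(u,v)}$, and similarly for the other sides. We call these integers \emph{exceptional} for the triangle. There are at most six of them.
\end{definition}

\subsection{The substitution}\label{sec:subst}
Let $\Gamma$ be a group containing $G$, let $t_1,\dots,t_p\in\Gamma$ centralise $E$, and let $n_1,\dots,n_p$ be distinct integers greater than $2D$. Say that $Y$ is \emph{marked} for $(u,v)$ if $\abs{\Delta_Y(u,v)}$ is one of the $n_i$. In this case put
\[\tau_Y(u,v)=\begin{cases}
q\,t_i\,q^{-1}\text{ with }q\in\pr_Y(u),&\text{if }\Delta_Y(u,v)=n_i,\\
q\,t_i^{-1}q^{-1}\text{ with }q\in\pr_Y(v),&\text{if }\Delta_Y(u,v)=-n_i.
\end{cases}\]
The choice of $q$ does not matter, because $t_i$ centralises $E$. Note that $\tau_Y(u,v)$ depends only on $\pr_Y(u)$ and $\pr_Y(v)$, and that $\tau_Y(v,u)=\tau_Y(u,v)^{-1}$.

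Let $\kappa(u,v)\in\Gamma$ be the product of the $\tau_Y(u,v)$ over the cosets marked for $(u,v)$, taken by increasing distance from $u$. Then
\begin{equation}\label{kappa}
\kappa(u,u)=1,\qquad\kappa(v,u)=\kappa(u,v)^{-1},\qquad\kappa(fu,fv)=f\kappa(u,v)f^{-1}\quad(f\in G).
\end{equation}
Finally, define $\Phi\colon G\to\Gamma$ by
\[\Phi(g)=\kappa(1,g)\,g.\]

\begin{lemma}\label{mult}
We have $\Phi(1)=1$ and $\Phi(g^{-1})=\Phi(g)^{-1}$ for all $g\in G$. If no $n_i$ is exceptional for the triangle $(1,f,fg)$, then $\Phi(fg)=\Phi(f)\Phi(g)$.
\end{lemma}

\begin{proof}
The first sentence follows from \eqref{kappa}. Now let $(u,v,z)$ be a triangle for which no $n_i$ is exceptional. Consider the cosets $Y$ that satisfy $\pr_Y(v)=\pr_Y(z)$ and are marked for $(u,v)$, or equivalently for $(u,z)$. Let $\kappa_u$ be the product of the elements $\tau_Y(u,v)=\tau_Y(u,z)$ over these cosets, taken by increasing distance from $u$. This definition is symmetric in $v$ and $z$. Define $\kappa_v$ and $\kappa_z$ in the same way.

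No marked coset is deleted in Lemma \ref{triangle}. So the list of cosets marked for $(u,v)$ consists of those occurring in $\kappa_u$, followed by those occurring in $\kappa_v$ in reverse order. Hence $\kappa(u,v)=\kappa_u\kappa_v^{-1}$. Likewise $\kappa(v,z)=\kappa_v\kappa_z^{-1}$ and $\kappa(u,z)=\kappa_u\kappa_z^{-1}$, so that $\kappa(u,v)\kappa(v,z)=\kappa(u,z)$. For the triangle $(1,f,fg)$, this and \eqref{kappa} give
\[\Phi(f)\Phi(g)=\kappa(1,f)\,\kappa(f,fg)\,fg=\kappa(1,fg)\,fg=\Phi(fg).\qedhere\]
\end{proof}

\section{Test tuples}

We now choose the values of the universal variables. One tuple takes the place of the test sequence of \cite{AF}.

\begin{lemma}\label{test}
Let $A\subset G$ be finite, let $\bm{\sigma}\in\Aut_G(E)^p$ and let $N\geq1$. There are elements $w_1,\dots,w_p\in G$ with $\ad(w_i)_{\vert E}=\sigma_i$, and disjoint sets $\mathcal{N}_1,\dots,\mathcal{N}_p$, each consisting of $N$ integers greater than $2D$, such that the following hold for every $i$ and every $n\in\mathcal{N}_i$.
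\begin{enumerate}
\item Exactly one coset $Y$ satisfies $\abs{\Delta_Y(1,w_i)}=n$, and for this coset $\Delta_Y(1,w_i)=n$.
\item If $g\in A$, or if $g=w_{i'}$ with $i'\neq i$, then no coset $Y$ satisfies $\abs{\Delta_Y(1,g)}=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $g_i\in G$ inducing $\sigma_i$ on $E$. The centraliser of $E$ has finite index in $G$, and $G$ is not virtually cyclic, so some element $c\notin H$ centralises $E$. By (P2), there is an integer $C\geq D$ such that $\abs{\Delta_Y(1,g)}\leq C$ for all cosets $Y$ and all $g\in A\cup\{c,g_1,\dots,g_p\}$. Choose distinct positive multiples $m_{i,j}$ of $5NC$, for $1\leq i\leq p$ and $1\leq j\leq N$, and set
\[w_i=h^{m_{i,1}}c\,h^{m_{i,2}}c\cdots c\,h^{m_{i,N}}g_i.\]
As $h$ and $c$ centralise $E$, the element $w_i$ induces $\sigma_i$.

Fix $i$. Let $s_j$ be the prefix of this word that precedes $h^{m_{i,j}}$, and put $Y_j=s_jH$. The word leads from $1$ to $w_i$ in $2N$ steps, one for each syllable, and by (P1) each $\Delta_Y$ is additive along these steps. By (P1), (P3) and the choice of $C$, the step $h^{m_{i,j}}$ contributes exactly $m_{i,j}$ to $\Delta_{Y_j}$, and every other contribution of a step to any $\Delta_Y$ is at most $C$ in absolute value.

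We claim that $Y_1,\dots,Y_N$ are distinct. If not, take $j<k$ with $Y_j=Y_k$ and $k-j$ minimal. The coset $Y=Y_{j+1}$ differs from $Y_j$ because $c\notin H$. Thus $k>j+1$, and by minimality $Y$ occurs only once among $Y_j,\dots,Y_k$. Summing over the steps from $s_j$ to $s_k$ gives
\[\Delta_Y(s_j,s_k)\geq m_{i,j+1}-2NC>D.\]
This contradicts (P3), since $s_j$ and $s_k$ both lie in $Y_j\neq Y$.

It follows that $n_{i,j}=\Delta_{Y_j}(1,w_i)$ is within $2NC$ of $m_{i,j}$, and that $\abs{\Delta_Y(1,w_i)}\leq2NC$ for all cosets $Y$ other than $Y_1,\dots,Y_N$. The $pN$ integers $n_{i,j}$ are therefore distinct and greater than $2NC\geq2D$. The sets $\mathcal{N}_i=\{n_{i,1},\dots,n_{i,N}\}$ have the required properties.
\end{proof}

\begin{proposition}\label{section}
Let $A\subset G$ be finite, let $\bm{\sigma}\in\Aut_G(E)^p$ and let $L\geq0$ be an integer. There are a tuple $\bm{w}\in G^p$ and a retraction $r\colon G_{\bm{\sigma}}\to G$ with $r(\bm{x})=\bm{w}$ that have the following property. For every set $\mathcal{P}\subset G\times G$ of at most $L$ pairs, there is a map $\Phi\colon G\to G_{\bm{\sigma}}$ such that:
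\begin{enumerate}
\item $r(\Phi(g))=g$ and $\Phi(g^{-1})=\Phi(g)^{-1}$ for all $g\in G$;
\item $\Phi(a)=a$ for all $a\in A\cup\{1\}$, and $\Phi(w_i)=x_i$ for all $i$;
\item $\Phi(fg)=\Phi(f)\Phi(g)$ for all $(f,g)\in\mathcal{P}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bm{w}$ be given by Lemma \ref{test} with $N=6L+1$. The retraction $r$ exists because $w_i$ and $x_i$ act on $E$ in the same way.

Given $\mathcal{P}$, at most $6L$ integers are exceptional for one of the triangles $(1,f,fg)$ with $(f,g)\in\mathcal{P}$. Choose $n_i\in\mathcal{N}_i$ different from all of them. Let $Y$ be the coset with $\Delta_Y(1,w_i)=n_i$, pick $q_i\in\pr_Y(1)$, and set
\[t_i=q_i^{-1}\,x_iw_i^{-1}\,q_i.\]
Then $r(t_i)=1$. Also $t_i$ centralises $E$, since $x_iw_i^{-1}$ does and $E$ is normal.

Let $\Phi$ be the map of Section \ref{sec:subst} for these $n_i$ and $t_i$, with $\Gamma=G_{\bm{\sigma}}$. The retraction $r$ kills every $\kappa(u,v)$, so (1) and (3) follow from Lemma \ref{mult}. By Lemma \ref{test}, no coset is marked for $(1,a)$ when $a\in A$, and exactly one is marked for $(1,w_i)$. Hence $\Phi(a)=a$ and $\Phi(w_i)=q_it_iq_i^{-1}w_i=x_i$.
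\end{proof}

\section{Proof of Merzlyakov's theorem \ref{merz}}

\subsection{The formal solution}
Let $L$ be the total length of the words in $\Sigma_1,\dots,\Sigma_\ell$, and let $A$ be the set of components of $\bm{a}$. Take $\bm{w}$ and $r$ from Proposition \ref{section}. By hypothesis there are an index $k$ and a tuple $\bm{b}$ in $G$ such that
\[\Sigma_k(\bm{w},\bm{b},\bm{a})=1\quad\text{and}\quad\Psi_k(\bm{w},\bm{b},\bm{a})\neq1.\]
Each word of $\Sigma_k$ yields a relation $f_1\cdots f_m=1$ in $G$, where every $f_j$ is a component of $(\bm{w},\bm{b},\bm{a})$ or the inverse of one. Let $\mathcal{P}$ be the set of all pairs $(f_1\cdots f_{j-1},f_j)$ arising from these relations. It has at most $L$ elements, so Proposition \ref{section} provides a map $\Phi$, and for each of the relations
\[\Phi(f_1)\cdots\Phi(f_m)=\Phi(f_1\cdots f_m)=1.\]
Since $\Phi$ respects inverses, sends $\bm{w}$ to $\bm{x}$ and fixes $\bm{a}$, this says that $\Sigma_k(\bm{x},\Phi(\bm{b}),\bm{a})=1$ in $G_{\bm{\sigma}}$. We obtain a morphism $\pi_0\colon G_{\Sigma_k}\to G_{\bm{\sigma}}$ that fixes $\bm{x}$ and $\bm{a}$ and sends $\bm{y}$ to $\Phi(\bm{b})$.

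The composition $r\circ\pi_0$ sends $(\bm{x},\bm{y},\bm{a})$ to $(\bm{w},\bm{b},\bm{a})$, so it kills no component of $\Psi_k$. Hence neither does $\pi_0$. This proves the first assertion of Theorem \ref{merz}, which is the only one needed for Theorem \ref{main}.

\subsection{The image of the formal solution}
Let $Q$ be the image of $\pi_0$. View $G_{\bm{\sigma}}$ as an HNN extension of $G$ with stable letters $x_1,\dots,x_p$. In its Bass--Serre tree every edge has stabiliser $E$, because $E$ is normal. Let $o$ be the vertex stabilised by $G$. The edges $e_i=[o,x_io]$ lie in distinct orbits.

Collapse all edges outside $Qe_1\cup\dots\cup Qe_p$. Since $Q$ contains $\bm{x}$, it acts on the resulting tree with one orbit of vertices and $p$ orbits of edges. By Bass--Serre theory \cite{Ser80},
\[Q=\langle K,\bm{x}\mid x_iex_i^{-1}=\sigma_i(e)\text{ for all }e\in Q\cap E,\ 1\leq i\leq p\rangle,\]
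where $K\supset Q\cap G$ is the stabiliser in $Q$ of the image of $o$.

As $r$ is the identity on $E$, there is a morphism $\lambda\colon Q\to G_{\bm{\sigma}}$ that fixes $\bm{x}$ and agrees with $r$ on $K$. It fixes $\bm{a}$, and $r\circ\lambda=r_{\vert Q}$. Thus $\pi=\lambda\circ\pi_0$ fixes $\bm{x}$ and $\bm{a}$ and satisfies $r\circ\pi=r\circ\pi_0$. In particular it kills no component of $\Psi_k$.

The image of $\pi$ is generated by $\bm{x}$ and the subgroup $r(K)$ of $G$. Being finitely generated, it is generated by $\bm{x}$, $\bm{a}$ and a tuple $\bm{g}$ in $G$. We may assume that $\bm{g}$ includes the elements of $F=E\cap\operatorname{im}\pi$. The subgroups $\langle\bm{g},\bm{a}\rangle\subset G$ and $\langle\bm{x},F\rangle=F\rtimes F(\bm{x})$ of the two factors of $G_{\bm{\sigma}}$ then both meet $E$ exactly in $F$. By the normal form theorem for amalgams, they generate their amalgamated product over $F$. This completes the proof of Theorem \ref{merz}.\qed

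\section{Proof of Theorem \ref{main}}

We argue as in \cite[Section 7]{AF}. Let $\Gamma=G\dot{\ast}_E$. This is the group $G_{\bm{\sigma}}$ for $p=1$ and $\sigma_1=\mathrm{id}$, with $x_1=t$.

Consider an $\exists\forall\exists$-sentence with constants in $G$ that holds in $G$. Choose witnesses in $G$ for the first block of quantifiers and add them to the constants. It then suffices to treat a sentence $\forall\bm{x}\,\exists\bm{y}\ \theta(\bm{x},\bm{y},\bm{a})$ with $\theta$ quantifier-free.

Let $\bm{\gamma}$ be a tuple in $\Gamma$ of the same arity as $\bm{x}$. Write $\bm{\gamma}=\bm{W}(t,\bm{a}')$, where $\bm{W}$ is a tuple of words and $\bm{a}'$ is a tuple in $G$. The sentence
\[\forall x\ \exists\bm{y}\ \ \theta(\bm{W}(x,\bm{a}'),\bm{y},\bm{a})\]
holds in $G$. Put its quantifier-free part in disjunctive normal form and apply Theorem \ref{merz} with $p=1$ and $\sigma_1=\mathrm{id}$. The resulting tuple $\pi(\bm{y})$ satisfies $\theta(\bm{\gamma},\pi(\bm{y}),\bm{a})$ in $\Gamma$. Hence the inclusion $G\subset\Gamma$ is $\exists\forall\exists$-elementary.

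Finally, a $\forall\exists$-sentence and its negation are both $\exists\forall\exists$-sentences. Whichever of the two holds in $G$ also holds in $\Gamma$, so the two groups have the same $\forall\exists$-theory.\qed

\section{Comments}

The tuple $\bm{w}$ depends only on the constants, on $\bm{\sigma}$ and on the total length $L$ of the equations. It does not depend on the inequations, and the hypothesis of Theorem \ref{merz} is used only at $\bm{x}=\bm{w}$. What the proof shows is that every solution in $G$ with $\bm{x}=\bm{w}$, of every system of length at most $L$ with these constants, is the image under $r$ of a formal solution. For torsion-free hyperbolic groups, compare the uniform statement \cite[Theorem 4.1]{KS}.

The map $\Phi$ is multiplicative only on a set of pairs of prescribed size, and it is chosen after the solution $\bm{b}$. The argument therefore does not decide whether $G$ is elementarily embedded in $G\dot{\ast}_E$, which is asked in \cite[Question 1.6]{AF}.

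\end{document}
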